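# Proof of Haerter–Shastry Polarons in the Triangular Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The motion of a single dopant can decide the magnetism of a Mott insulator. For unfrustrated hopping, Nagaoka's theorem shows that it aligns the spins. On the hole-doped triangular lattice the theorem does not apply, and simulations and quantum gas microscopy find antiferromagnetic polarons instead. Here we prove that these polarons exist. At infinite repulsion, every one-hole ground state on arbitrarily large lattices has $\langle\mathbf S\cdot\mathbf S\rangle<-0.105$ on average over the six bonds surrounding the hole. The proof combines an optimal inequality between kinetic energy and singlet weight with an explicit trial state. It extends to small finite doping, large finite repulsion and low temperature, where the connected hole-spin-spin correlator is at most $-0.14$ up to controlled corrections. We also prove that Nagaoka's theorem survives a frustrating diagonal hopping $t'<t/8$, whereas the polaron is antiferromagnetic for $0.63\le t'/t\le1.7$.

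## Introduction

A dopant in a strongly repulsive Hubbard model permutes the spins along its path, so its kinetic energy depends on their state. If all paths can interfere constructively, the ground state with one dopant is a saturated ferromagnet [1,2]. This is the case for a particle added to the half-filled triangular lattice.

For a hole, each triangle contributes a minus sign. Haerter and Shastry diagonalized small clusters and concluded that the hole then favors antiferromagnetism [3]. Later numerical work supports this at zero temperature [4,5] and at finite temperature [6,7]. Lebrat *et al.* imaged ferromagnetic polarons around particle dopants and antiferromagnetic polarons around holes [8], and Prichard *et al.* observed the same asymmetry [9].

The Perron–Frobenius argument behind the ferromagnetic case has no counterpart for holes. The saturated state is known to be unstable [10], and a hole binds a magnon in a polarized background [11]. Neither fact fixes the sign of the ground-state correlations. Exact ground states are known for corner-sharing geometries such as the sawtooth chain, the cactus and the pyrochlore lattice [12–15], and for the triangular lattice with dominant Ising exchange [16]. To our knowledge, kinetic antiferromagnetism has not been proven for the triangular Hubbard model itself.

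In this work we prove it for the bonds next to a hole, which are the bonds measured in Ref. [8]. We use the known spectrum of one triangle [3,8,12] in a cluster bound of Anderson's type [17]. On corner-sharing lattices such a decomposition can lead to the exact ground state [12,13]. On the triangular lattice we use it instead to convert an upper bound on the energy into a lower bound on the singlet weight. The energy bound comes from a string state in the spirit of Refs. [18,19], small enough to evaluate by hand.

## Antiferromagnetic polarons around a single hole

We study

$$
H=K+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad K=-t\sum_{\langle xy\rangle,\sigma}\left(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\right)
$$

on a periodic $L\times L$ triangular lattice, with $t=1$. There are $N=L^2$ sites and $N-M$ fermions, and $\delta=M/N>0$ is the hole doping. At $U=\infty$, double occupancy is projected out.

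Let $e_0,\dots,e_5$ be the unit lattice vectors in cyclic order. Let $h_x$ and $p_x$ project on an empty and a singly occupied site, so that $s_{yz}=p_yp_z/4-\mathbf S_y\cdot\mathbf S_z$ projects on a singlet. The singlet weight around the holes is

$$
\hat\Phi=\frac16\sum_x\sum_{k=0}^{5}h_x\,s_{x+e_k,\,x+e_{k+1}} .
$$

For one hole, the mean of $\mathbf S\cdot\mathbf S$ over the six surrounding bonds is $1/4-\langle\hat\Phi\rangle$. The polaron is therefore antiferromagnetic when $\langle\hat\Phi\rangle>1/4$.

At $U=\infty$ and for any number of holes, we show in Methods A that

$$
K\ \ge\ -3M-3\hat\Phi . \tag{1}
$$

The coefficient of $\hat\Phi$ cannot be reduced. Any state with kinetic energy below $-15/4$ per hole is thus antiferromagnetic around its holes.

Classical backgrounds fall well short of this threshold: an undressed hole has energy $-3$ in both the ferromagnet and the $120^\circ$ state [4]. Dressing the latter with at most two flipped spins is enough (Methods B).

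**Theorem 1.** *Let $U=\infty$ and $M=1$, and let $L\ge9$ be a multiple of 3. The ground-state energy is at most*

$$
E_*=-\frac{31461}{7738}<-4.0657 ,
$$

*and every ground state satisfies*

$$
\langle\hat\Phi\rangle\ \ge\ \frac{2749}{7738}>0.355 .
$$

*The mean of $\mathbf S\cdot\mathbf S$ on the bonds surrounding the hole is therefore below $-0.105$.*

These bounds are consistent with numerical estimates, which give an energy of $-4.178(1)$ [4] and a correlation near $-0.34$ [3]. The $120^\circ$ pattern enters only through the trial state. We assume nothing about the order, spin or degeneracy of the true ground state.

## Finite doping, interaction and temperature

Experiments have many holes, finite $U$ and nonzero temperature $T$. We consider the Gibbs state at fixed particle number, or any ground state when $T=0$. Define the bare correlator

$$
B=\frac43\cdot\frac1{6N}\sum_{x,k}\langle h_x\,\mathbf S_{x+e_k}\cdot\mathbf S_{x+e_{k+1}}\rangle .
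$$

In the Gibbs state, symmetry gives $B=4\langle h_xS^z_yS^z_{y'}\rangle$ on every triangle $xyy'$. The normalized connected correlator of Ref. [8] is

$$
C_{\rm hss}=\frac{B-\langle h\rangle\,c}{\langle h\rangle\langle p\rangle^2},\qquad c=4\langle S^z_yS^z_{y'}\rangle .
$$

**Theorem 2.** *Let $100\le U\le\infty$, $0\le T\le1$ and $U\delta\ge1$. For every integer $m\ge2$ with $M\le\lfloor L/(m+3)\rfloor^2$,*

$$
\frac B\delta\ \le\ -0.14+\frac{12}{m^2}+\frac49\,T(m+3)^2+\frac{43}{U\delta}. \tag{2}
$$

*Moreover, for $T>0$ and uniformly in $L$,*

$$
C_{\rm hss}\le-0.14+O(\eta)\quad\text{as}\quad \eta=\sqrt T+\frac1{U\delta}+\sqrt{\frac\delta T}\to0 . \tag{3}
$$

The proof is in Methods C and D. At $U=\infty$ and $T=0$, the choice $m=10$ gives $B\le-0.02\,\delta$ for all $\delta\le1/169$ when $13$ divides $L$.

Equation (3) applies when $J/t\ll\delta\ll T/t\ll1$, with $J=4t^2/U$. In this regime the proof also shows that the background correlation $c$ tends to zero. The antiferromagnetism around the holes is then kinetic in origin. Taking $U=\infty$, $M=1$ and $L\to\infty$ covers a single thermal polaron in an infinite paramagnet.

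## Reversal of the polaron by kinetic frustration

Optical lattices can interpolate between the square and triangular geometries by giving one bond direction a hopping $t'$ [20]. Any $t'>0$ violates the sign condition of Nagaoka's theorem for a hole. The ferromagnet has been found to give way to a spiral near $t'=0.24\,t$ [21,22], and a related instability occurs with second-neighbor hopping [23]. Those analyses rest on numerics or on stability against particular perturbations. They do not prove that the ferromagnet is the ground state at smaller frustration.

Of the six bonds surrounding the hole, two have hopping $t'$ and four have hopping $t$. Let $\Phi'$ and $\Phi$ be their respective mean singlet weights.

**Theorem 3.** *Let $U=\infty$ and $M=1$.*

*(a) If $L\ge4$ is even and $0\le t'<1/8$, the ground state is the saturated ferromagnet. It is unique up to its spin degeneracy and has energy $-4+2t'$.*

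*(b) If $L\ge9$ is a multiple of 3 and $0.63\le t'\le1.7$, every ground state satisfies*

$$
\bar\Phi\equiv\frac{2t'^2\,\Phi+\Phi'}{2t'^2+1}>\frac14 .
$$

The weighted spin correlation around the hole, $1/4-\bar\Phi$, thus changes from fully ferromagnetic to antiferromagnetic between $t'=1/8$ and $t'=0.63$. Both bounds are independent of system size (Methods E).

## Discussion and Outlook

Together with Nagaoka's theorem, Theorem 1 establishes the particle–hole asymmetry reported in Refs. [8,9] as a property of the infinite-$U$ ground state on arbitrarily large lattices. A particle dopant has no singlets around it, while a hole has a singlet weight above $0.355$. Equation (1) also holds out of equilibrium and in a trap, so a measured kinetic energy can certify antiferromagnetic polarons in the projected model.

Our results have two limits. First, they concern only the six bonds next to a hole. The long-range $120^\circ$ order proposed in Ref. [3] remains unproven. Second, Eq. (2) fixes the sign only at dopings below one percent, temperatures below about $10^{-3}t$ and very large $U$. This range does not include the parameters of Ref. [8]. The restriction comes largely from confining each hole to its own cell in the trial state, and better trial states could be inserted into the same inequalities.

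## Methods

### A. A hole on a triangular plaquette

Write the configurations with one hole at $x$ as

$$
|x,\sigma\rangle=c_{x\sigma_x}\prod_y c^\dagger_{y\sigma_y}|0\rangle ,
$$

with a fixed site order. This vector does not depend on the auxiliary spin $\sigma_x$. Choosing $\sigma_x=\sigma_y$ shows that the projected hopping on a bond $xy$ acts as $+t_{xy}T_{xy}$. Here $T_{xy}$ exchanges the hole with the spin at the other end of the bond, and vanishes if the hole is elsewhere.

Consider a triangle with hoppings $t_{ij}=v_iv_j$, containing one hole and two spins. Its hopping operator $K_\triangle$ conserves the total spin of the pair. Three hops around the triangle exchange the two spins, which gives a factor $+1$ for a triplet and $-1$ for a singlet. Put $V=\operatorname{diag}(v_i^2)$. With suitable signs of the three position states,

$$
K_\triangle^{\rm triplet}=vv^{\mathsf T}-V,\qquad K_\triangle^{\rm singlet}=V-vv^{\mathsf T}.
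$$

The Cauchy–Schwarz inequality gives $0\le vv^{\mathsf T}\le3V$. The two blocks are therefore bounded below by $-V$ and $-2V$, that is,

$$
K_\triangle\ \ge\ -\sum_{i\in\triangle}v_i^2\,h_i\,(1+s_{jk}), \tag{4}
$$

where $j,k$ are the other two vertices.

For $v_i=1$, Eq. (4) holds for any number of holes on the triangle. With two holes, the single fermion has energy at least $-2$. With zero or three holes, the projected hopping vanishes. Each bond lies in two triangles and each site in six, so summing $K=\frac12\sum_\triangle K_\triangle$ gives Eq. (1).

To see that Eq. (1) is optimal, let $3$ divide $L$ and choose $Q$ with $Q\cdot e_k\equiv(-1)^k2\pi/3 \pmod{2\pi}$. In a polarized background, give amplitude $\sin[Q\cdot(y-x)]$ to a hole at $x$ and a reversed spin at $y$.

- On a triangle that does not contain $y$, the three hole amplitudes sum to zero. This is a triplet of energy $-1$.
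- On a triangle containing both $x$ and $y$, the six configurations form a ring under hopping, and the amplitudes alternate in sign. This is a singlet of energy $-2$.

The state saturates every inequality (4) and has $\langle\hat\Phi\rangle>0$. Hence no smaller coefficient of $\hat\Phi$ is possible.

### B. Variational polaron and proof of Theorem 1

Set $\theta_x=Q\cdot x$ and introduce the orthonormal spinors

$$
g_x=(\cos\theta_x,\sin\theta_x),\qquad f_x=(-\sin\theta_x,\cos\theta_x).
$$

The product of the $g_x$ is a $120^\circ$ state. Let $|x;A\rangle$ have the hole at $x$, spinors $f$ on the sites $x+A$, and spinors $g$ on all other sites. These states are orthonormal.

When the hole hops by $e_k$, the spin at relative position $e_k$ moves to relative position $-e_k$. Its local frame rotates by $(-1)^k2\pi/3$. With $A'=(A\setminus\{e_k\})-e_k$, the hop acts on the label $A$ as

$$
\tau_k|A\rangle=
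\begin{cases}
-\frac12|A'\rangle+(-1)^k\frac{\sqrt3}2\,|A'\cup\{-e_k\}\rangle, & e_k\notin A,\\[4pt]
-(-1)^k\frac{\sqrt3}2\,|A'\rangle-\frac12|A'\cup\{-e_k\}\rangle, & e_k\in A .
\end{cases} \tag{5}
$$

The operator $\tau=\sum_k\tau_k$ is real and symmetric. Define a vector $a$ by the table below, with $a(A)=0$ for all other sets. The last two columns list $(\tau a)(A)$ for $k=0$.

| $A$ | Number of sets | $a(A)$ | $(\tau a)(A)$ | Value |
|---|---|---|---|---|
| $\emptyset$ | 1 | $a_0=76$ | $-3a_0-3\sqrt3\,a_1$ | $-309$ |
| $\{e_k\}$ | 6 | $(-1)^ka_1$, with $a_1=9\sqrt3$ | $-\frac{\sqrt3}2a_0+\frac32a_1-\frac12a_2-\sqrt3\,a_3-\frac{\sqrt3}2a_4+\sqrt3\,a_5$ | $-\frac{73}2\sqrt3$ |
| $\{2e_k\}$ | 6 | $(-1)^ka_2$, with $a_2=\sqrt3$ | $-\frac12a_1$ | $-\frac92\sqrt3$ |
| $\{e_k,e_{k+1}\}$ | 6 | $a_3=8$ | $-\sqrt3\,a_1-a_3-a_5$ | $-33$ |
| $\{e_k,2e_k\}$ | 6 | $a_4=3$ | $-\frac{\sqrt3}2a_1-a_5$ | $-\frac{23}2$ |
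| $\{e_k,e_k+e_{k\pm1}\}$ | 12 | $a_5=-2$ | $\frac{\sqrt3}2a_1-\frac12(a_3+a_4)$ | $8$ |

Each entry follows by applying Eq. (5) to $A$ and reading off the amplitudes of the resulting sets. For example, for $A=\{e_0\}$:

- the hop $k=0$ gives $-\frac{\sqrt3}2a_0+\frac12a_1$;
- each of $k=1,5$ gives $\frac12a_1-\frac{\sqrt3}2a_3$;
- each of $k=2,4$ gives $\frac{\sqrt3}2a_5$;
- the hop $k=3$ gives $-\frac12a_2-\frac{\sqrt3}2a_4$.

A $60^\circ$ rotation combined with the sign $(-1)^{|A|}$ leaves $a$ invariant and maps $\tau_k$ to $\tau_{k+1}$. Reflection in the $e_0$ axis also preserves $a$ and $\tau$. All sets in one row therefore contribute equally, and

$$
\langle a|a\rangle=5776+1458+18+384+54+48=7738,
$$

$$
\langle a|\tau|a\rangle=-23484-5913-81-1584-207-192=-31461 .
$$

The rotation symmetry also gives $\langle a|\tau_k|a\rangle/\langle a|a\rangle=E_*/6$ for each $k$.

For a normalized real envelope $\varphi$, form the state $\sum_{x,A}\varphi(x)a(A)|x;A\rangle$. If the hopping along $e_k$ is $t_k$, its energy is

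$$
\frac{E_*}6\sum_kt_k\sum_x\varphi(x)\varphi(x+e_k). \tag{6}
$$

When $3$ divides $L$, the spinors are periodic. When $L\ge9$, the relative positions used above are distinct on the torus. A constant envelope then gives energy $E_*$. By Eq. (1), every ground state has $\langle\hat\Phi\rangle\ge(-E_*-3)/3=2749/7738$. This proves Theorem 1. ∎

### C. Energy bound at finite doping and temperature

**Polaron in a cell.** For $x=ie_0+je_1$, take $\varphi(x)\propto\sin(\pi i/m)\sin(\pi j/m)$ when $1\le i,j\le m-1$, and zero otherwise. The sum over $x$ in Eq. (6) equals $\cos(\pi/m)$ for four directions and $\cos^2(\pi/m)$ for two. The energy $E_m$ of this state therefore obeys

$$
\epsilon_m\equiv-E_m-3\ \ge\ |E_*|\left(1-\frac{2\pi^2}{3m^2}\right)-3\ \ge\ 1.0657-\frac{27}{m^2}. \tag{7}
$$

The hole and all flipped spins lie in the cell $-1\le i,j\le m+1$, of side $\ell=m+3$. The construction thus defines a state of $\ell^2-1$ fermions in that cell, with no double occupancy.

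**Trial ensemble.** The torus contains $n=\lfloor L/\ell\rfloor^2\ge M$ disjoint cells, and $n\ge N/(4\ell^2)$. Choose $M$ of them uniformly at random and put the polaron state in each. Fill every remaining site with one fermion of random spin.

In each component of this mixture, every chosen cell and every remaining site has a definite particle number. Hopping between them has zero expectation, so the energy is $ME_m$. Different choices of cells give orthogonal states. Using $\binom nM\ge(n/M)^M$, the entropy satisfies

$$
\frac{S_{\rm trial}}N\ \ge\ \ln2+\delta\ln\frac1\delta-\delta\ln(4\ell^2)-\delta\ell^2\ln2 . \tag{8}
$$

**Entropy of the Gibbs state.** Let $\rho$ be the Gibbs state and $d$ its mean double occupancy, so that $\langle h\rangle=\delta+d$. Choose at least $N/3$ disjoint bonds, and put $\sigma_x=2S^z_x$. Define the diagonal density matrix

$$
\omega=(1+2\delta)^{-N}\prod_xw_x\prod_{\text{chosen }xy}\left(1+\frac c2\,\sigma_x\sigma_y\right).
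$$

Here $w_x=1/2$ on each singly occupied state, and $w_x=\delta$ on the empty and doubly occupied states. The bond factors do not affect the normalization.

We use $S(\rho)\le-\operatorname{Tr}\rho\ln\omega$ and $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$. Each chosen bond lowers the bound by at least $c^2/4$, which gives

$$
\frac{S(\rho)}N\ \le\ \ln2+2\delta+(\delta+2d)\ln\frac1\delta-\frac{c^2}{12}. \tag{9}
$$

The Gibbs variational principle states that $\langle H\rangle\le ME_m+T[S(\rho)-S_{\rm trial}]$. For $\ell\ge5$ we have $2+\ln(4\ell^2)+\ell^2\ln2\le\ell^2$. Equations (8) and (9) then yield

$$
\frac{\langle H\rangle}N\ \le\ \delta E_m+T\delta\ell^2+2Td\ln\frac1\delta-\frac{Tc^2}{12}. \tag{10}
$$

At $T=0$ this holds for every ground state by the ordinary variational principle.

### D. Finite interactions and proof of Theorem 2

Let $P$ project on the states with no double occupancy on a given triangle, and put $\bar P=1-P$. The unprojected hopping has norm $2$ for each spin species, so $\|K_\triangle\|\le4$. Hence

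$$
\langle K_\triangle\rangle\ \ge\ \langle PK_\triangle P\rangle-8\langle\bar P\rangle^{1/2}-4\langle\bar P\rangle .
$$

We apply Eq. (4) to the first term and average over the $2N$ triangles. The average of $\langle\bar P\rangle$ is at most $3d$. With $q=\langle\hat\Phi\rangle/N$, concavity of the square root gives

$$
\frac{\langle H\rangle}N\ \ge\ -3\delta-3q-8\sqrt{3d}+(U-15)\,d . \tag{11}
$$

The hypotheses imply $T\ln(1/\delta)\le\ln U$ and $U-15-2\ln U\ge3U/4$. Also $8\sqrt{3d}\le Ud/2+96/U$. Combining Eqs. (10) and (11), we obtain

$$
3q\ \ge\ \delta\,(\epsilon_m-T\ell^2)-\frac{96}U+\frac{Ud}4+\frac{Tc^2}{12}. \tag{12}
$$

At $U=\infty$ we have $d=0$, and the terms containing $U$ are absent.

**Bare correlator.** Since $\mathbf S_y\cdot\mathbf S_z\le1/4-s_{yz}$, we have $B\le(\delta+d)/3-4q/3$. Equation (12) then gives

$$
B\ \le\ \delta\left(\frac13-\frac49\epsilon_m+\frac49T\ell^2\right)+\frac{128}{3U}+d\left(\frac13-\frac U9\right).
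$$

The last term is nonpositive. Inserting Eq. (7) proves Eq. (2).

**Connected correlator.** For small $\eta$, the hypotheses on $U$, $T$ and $\delta$ hold automatically. Choose

$$
\ell=\left\lfloor\min\{(4\delta)^{-1/2},\,T^{-1/4}\}\right\rfloor .
$$

Then $L/\ell\ge2\sqrt M$, so there are enough cells. Moreover $m^{-2}=O(\delta+\sqrt T)$ and $T\ell^2\le\sqrt T$. Equation (2) becomes $B/\delta\le-0.14+O(\eta)$.

For small $\eta$ we also have $T\ell^2\le\epsilon_m$. Using $q\le\delta+d$ and $1/U\le\delta$ in Eq. (12),

$$
\left(\frac U4-3\right)d+\frac{Tc^2}{12}\ \le\ 99\,\delta .
$$

Thus $d=O(\delta/U)$ and $c=O(\sqrt{\delta/T})$. It follows that $\langle h\rangle=\delta[1+O(\eta)]$ and $\langle p\rangle=1-O(\eta)$. Substituting into the definition of $C_{\rm hss}$ proves Eq. (3). ∎

### E. Anisotropic hopping and proof of Theorem 3

**Part (a).** We decompose the hopping into square plaquettes. Isolated plaquettes with diagonal hopping were studied in Ref. [24].

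Multiply each basis state by the checkerboard sign of the hole position. This reverses the sign of the square bonds and leaves the diagonals unchanged. Label each plaquette so that the $t'$ bond joins sites $1$ and $2$. Then

$$
K_{t'}+4-2t'=\sum_\square G_{t'},
$$

$$
G_{t'}=\frac12\sum_{i=1,2}\ \sum_{j=3,4}(h_i+h_j-T_{ij})-t'\,(h_1+h_2-T_{12}).
$$

Each edge term is positive semidefinite, so $G_0\ge0$. We claim that $G_{1/8}\ge0$ as well.

Let $R$ exchange the contents of sites $1$ and $2$. It commutes with $G_{t'}$, and $T_{12}=(h_1+h_2)R$. In the sector $R=+1$ the $t'$ term vanishes, and the claim follows from $G_0\ge0$.

In the sector $R=-1$, let $\psi=\psi_3+\psi_4$ be the part of a state with the hole on site $3$ or $4$. Let $\chi$ be the part with the hole on site $1$ or $2$. With $W=\frac12\sum_{i,j}T_{ij}$ summed over the four edges,

$$
\langle G_{1/8}\rangle=\|\psi\|^2+\tfrac34\|\chi\|^2-2\operatorname{Re}\langle\chi|W\psi\rangle .
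$$

Since $R=-1$, spins $1$ and $2$ form a singlet in both $\psi_3$ and $\psi_4$. Therefore $T_{13}\psi_3$ has a singlet on sites $2,3$, and $T_{14}\psi_4$ has a singlet on sites $2,4$. For three spins, $\|s_{23}s_{24}\|=1/2$. Hence

$$
\|h_1W\psi\|^2\ \le\ \tfrac14\left(\|\psi_3\|^2+\|\psi_4\|^2+\|\psi_3\|\,\|\psi_4\|\right)\ \le\ \tfrac38\|\psi\|^2 .
$$

The same bound holds for $h_2W\psi$. Thus $\|W\psi\|\le\frac{\sqrt3}2\|\psi\|$, and

$$
\langle G_{1/8}\rangle\ \ge\ \left(\|\psi\|-\tfrac{\sqrt3}2\|\chi\|\right)^2\ \ge\ 0 .
$$

Writing $G_{t'}=(1-8t')\,G_0+8t'\,G_{1/8}$ and summing over plaquettes gives

$$
K_{t'}+4-2t'\ \ge\ (1-8t')\,(K_0+4)\ \ge\ 0\qquad(0\le t'\le1/8).
$$

The saturated state with uniform hole amplitude makes the left side vanish. For $t'<1/8$, every ground state of $K_{t'}$ is therefore a ground state of $K_0$. By Nagaoka's theorem [1,2], the one-hole ground state of the infinite-$U$ model on the even periodic square lattice is a unique multiplet of spin $(N-1)/2$. This proves (a).

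**Part (b).** In Eq. (4), take $v_i^2=t'$ at the two ends of the $t'$ bond and $v_i^2=1/t'$ at the third vertex. Each site is an end of that bond in four triangles and the third vertex in two. Summing gives

$$
\langle K_{t'}\rangle\ \ge\ -\left(2t'+\frac1{t'}\right)(1+\bar\Phi).
$$

Equation (6) with a constant envelope bounds the ground-state energy above by $E_*(2+t')/3$. Hence $\bar\Phi>1/4$ whenever

$$
4|E_*|\,t'(2+t')-15\,(2t'^2+1)>0 .
$$

The left side is concave in $t'$. It exceeds $0.03$ at $t'=0.63$ and $0.5$ at $t'=1.7$, so it is positive on the whole interval. This proves (b). ∎
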